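\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\fp}{\mathop{\star}}
\newcommand{\separation}{\begin{center}\rule{3cm}{1pt}\end{center}}
\newcommand{\rem}{\smallskip\noindent\textit{Remark:} }

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the Kurosh theorem\\ for Borel equivalence relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Kurosh \cite{Kur} showed that every subgroup of a free product of groups splits as a free product of a free group and of its intersections with certain conjugates of the factors. Alvarez \cite{Alv} proved the corresponding statement for Borel equivalence relations with countable classes by building a Bass--Serre theory for them; see \cite{Thesis} for the setting of groupoids. This article gives a direct proof of his theorem (th.~\ref{kurosh}). The only result we quote without proof is the Feldman--Moore theorem.

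\separation

A free product decomposition of a relation $\R$ puts a tree on each $\R$-class (\S\,\ref{trees}). Given a class $C$ of a subrelation $\cS$, we label each point of the surrounding $\R$-class by the least word that reaches it from $C$ (\S\,\ref{words}). Sliding some edges of the tree and collapsing others then gives a tree on $C$, from which the decomposition of $\cS$ can be read (\S\,\ref{decomp}).

\begin{theorem}[Alvarez; th.~\ref{kurosh}]\label{main}
Let $\R=\fp_{i\in I}\R_i$ be a countable free product of Borel equivalence relations with countable classes on a standard Borel space $X$, and let $\cS$ be a subrelation of $\R$ on $X$. There are countable sets $K(i)$, elements $\phi_k$ of $[[\R]]$ with domains $A_k$, and a treeable subrelation $\T$ of $\cS$ such that
\[
\cS=\fp_{i\in I}\Big(\fp_{k\in K(i)}\cS_k\Big)\star\T,
\qquad
\cS_k=\big(\phi_k^{-1}\,\R_i|_{\phi_k(A_k)}\,\phi_k\big)\cap\cS .
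\]
Each $K(i)$ contains an index $k$ with $A_k=X$ and $\cS_k=\R_i\cap\cS$.
\end{theorem}

The same construction gives Alvarez's sharper result for the restriction of $\R$ to a Borel set (th.~\ref{restriction}), which for ergodic factors goes back to Ioana--Peterson--Popa \cite[prop.~7.4]{IPP}. Both theorems are used in the rigidity results of Alvarez--Gaboriau \cite{AG}.

\medskip

The only earlier proof of the full statement known to us is Alvarez's. It represents an action on a Borel field of trees by a graph of relations, and establishes generation, treeability and freeness by separate arguments. It then passes from two factors to countably many by a diagonal argument. Here the $\cS_k$ are given by a formula, all factors are treated at once, and the three properties follow from the fact that one graph is a tree.

The ingredients have classical sources. Minimal coset representatives go back to Schreier \cite{Sch}. For free products of groups, see Hall's proof by well-ordering \cite{Hall} and the proofs by systems of representatives of Weir \cite{Weir}, Mac Lane \cite{Mac} and Ribes--Steinberg \cite{RS}. Retracting a tree onto a subclass is the standard way to show that subrelations of treeable relations are treeable, a result of Gaboriau \cite[th.~IV.4]{Gab} and Jackson--Kechris--Louveau \cite{JKL}. Sliding appears in \cite[lem.~II.8]{Gab}, and is used in \cite[\S\,2.4]{AG} for a special case of the restriction theorem. What lets us combine them is the following observation. One cannot in general choose a point in each $\R_i$-class in a Borel way, but one can choose the least \emph{word} that reaches this class from $C$. The points of $C$ which that word sends into the class form exactly one class of one of the $\cS_k$.

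\separation

Throughout, $\R$ is a Borel equivalence relation with countable classes on a standard Borel space $X$. A \emph{subrelation} is a Borel equivalence relation contained in $\R$ and defined on a Borel subset of $X$. It is \emph{treeable} if its classes are the components of an acyclic Borel graph. We write $[[\R]]$ for the set of Borel bijections $\phi:A\to B$ between Borel subsets of $X$ whose graph lies in $\R$. For a subrelation $\cS$ on $B$, the relation $\phi^{-1}\cS\phi$ consists of the pairs $(x,x')$ in $A\times A$ with $(\phi x,\phi x')\in\cS$.

\section{Free products and trees}\label{trees}

We first restate the definition of a free product in terms of graphs, then recall two ways of modifying a tree.

\subsection{Incidence graphs}

Let $(\cS_j)_{j\in J}$ be a countable family of subrelations. A \emph{reduced chain} consists of points $x_0,\dots,x_n$, with $n\geq1$, and indices $j_1,\dots,j_n$ such that $(x_{l-1},x_l)\in\cS_{j_l}$ for each $l$, consecutive points are distinct, and consecutive indices are distinct.

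\begin{definition}[Gaboriau, \cite{Gab}]
A relation is the free product $\fp_{j\in J}\cS_j$ if it is generated by the $\cS_j$ and no reduced chain has $x_n=x_0$.
\end{definition}

A \emph{block} of the family is a class of some $\cS_j$, labelled by $j$. Blocks with different labels are regarded as different. The \emph{incidence graph} has the points and the blocks as vertices, each block being joined to its points. Two blocks through a point are distinct exactly when their labels are, so reduced chains are the same as non-backtracking walks of positive length from a point to a point. Hence, in a free product, the incidence graph on each class is a tree. We need the following form of the converse.

\begin{lemma}\label{criterion}
Let the $\cS_j$ be subrelations of $\cS$, let $\Phi\subset\cS$ be a graph on the domain of $\cS$, and let $\T$ be the equivalence relation whose classes are the components of $\Phi$. Suppose that, on each $\cS$-class, the incidence graph of $(\cS_j)$ together with the edges of $\Phi$ is a tree. Then $\Phi$ is acyclic and $\cS=(\fp_j\cS_j)\star\T$.
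\end{lemma}

\begin{proof}
The graph $\Phi$ lies in a forest, so it is acyclic. The trees are connected, so the $\cS_j$ and $\T$ generate $\cS$. Given a reduced chain for these relations, replace each $\cS_j$-step by the two edges through its block, and each $\T$-step by a geodesic of $\Phi$. No piece backtracks, and consecutive pieces have no common edge because they come from different factors. We obtain a non-backtracking walk of positive length in a tree, and its ends are therefore distinct.
\end{proof}

\subsection{Two operations on trees}

In the next lemma we keep any loops or multiple edges that the operations might create; the conclusion implies that there are none.

\begin{lemma}\label{moves}
A tree $\Gamma$ remains a tree under either of the following operations:
\begin{enumerate}
\item partitioning its edges into subtrees, and replacing each of these by another tree on the same vertices;
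\item collapsing each member of a family of disjoint subtrees to a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Both operations preserve connectedness. We check that deleting any edge $e$ of the new graph separates its ends.

1. Let $e$ belong to the tree $\Delta'$ replacing $\Delta$, and suppose that a walk joins the ends of $e$ without using $e$. A maximal stretch of this walk using no edge of $\Delta'$ joins two vertices of $\Delta$. They are then also joined in $\Gamma$ without using an edge of $\Delta$, so they coincide. Removing these stretches leaves a walk in $\Delta'$ that joins the ends of $e$ and avoids $e$, which is impossible.

2. Each collapsed subtree lies on one side of $e$ in $\Gamma$, so $e$ remains the only edge between its two sides.
\end{proof}

\section{Least words and conjugates of the factors}\label{words}

In this part, $\R=\fp_{i\in I}\R_i$, with $I$ countable and each $\R_i$ defined on $X$, and $\cS$ is a subrelation with domain $A$. We define the factors of $\cS$, then describe them on a single $\cS$-class.

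\subsection{Definition of the factors}

The Feldman--Moore theorem \cite[th.~1]{FM} states that every Borel equivalence relation with countable classes on $X$ is the orbit relation of a countable group of Borel automorphisms of $X$. Choose such a group $G_i$ for each $\R_i$. Call the elements of the disjoint union of the $G_i$ \emph{letters}, and well-order them.

Let $W$ be the countable set of all finite words in these letters. A word $w=a_n\cdots a_1$ acts on $X$ by composition, $a_1$ first, and $w^{-1}$ denotes the inverse map. Distinct words may act in the same way. Since the $\R_i$ generate $\R$, the $\R$-class of $x$ is $Wx$.

Order the words by length, and words of equal length by the first letter from the right at which they differ. This is a well-order whose least element is the empty word $\varepsilon$. For letters $a,b$ and words $u,v$,
\begin{equation}\label{order}
au\leq bv\quad\Longleftrightarrow\quad u<v\ \text{ or }\ (u=v\text{ and }a\leq b).
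\end{equation}

For $i\in I$ and $w\in W$, define the Borel sets
\begin{align*}
A_{i,w}&=\{x\in A:\ (x,v^{-1}awx)\notin\cS\text{ for all }v<w\text{ and }a\in G_i\},\\
\cS_{i,w}&=\{(x,x')\in\cS:\ x,x'\in A_{i,w}\text{ and }(wx,wx')\in\R_i\}.
\end{align*}
Thus $x\in A_{i,w}$ means that $w$ is the least word sending some point of the $\cS$-class of $x$ into the $\R_i$-class of $wx$. The relation $\cS_{i,w}$ has the form required in theorem~\ref{main}, the conjugating map being the restriction of $w$ to $A_{i,w}$. Moreover,
\begin{equation}\label{empty}
A_{i,\varepsilon}=A\qquad\text{and}\qquad\cS_{i,\varepsilon}=\R_i\cap\cS .
\end{equation}

\subsection{Retraction onto a class}\label{retraction}

Fix an $\cS$-class $C$, and let $Y$ be the $\R$-class containing it. All the notation introduced here depends on $C$. For $y\in Y$, put
\[
w_y=\min\{w: y\in wC\},\qquad p(y)=w_y^{-1}y .
\]
The map $p:Y\to C$ is the identity on $C$. For a block $D\subset Y$ of the family $(\R_i)$, put
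\[
w_D=\min\{w: D\cap wC\neq\varnothing\},\qquad D^\circ=D\cap w_DC .
\]
Every $y\in D^\circ$ has $w_y=w_D$, so $p$ maps $D^\circ$ bijectively onto $C\cap w_D^{-1}D$.

Finally, let $i$ be the label of $D$ and let $y\in D\smallsetminus D^\circ$. Since $G_i$ is transitive on $D$, there is a least letter $a\in G_i$ such that $y\in aw_DC$. Put
\[
q_D(y)=a^{-1}y\in D^\circ .
\]

\begin{lemma}\label{blocks}
Send each block $D\subset Y$ with label $i$ to the set $p(D^\circ)$ with label $(i,w_D)$. This is a bijection onto the blocks of the family $(\cS_{i,w})$ contained in $C$.
\end{lemma}

\begin{proof}
Fix $i$ and $w$. A point $x\in C$ belongs to $A_{i,w}$ exactly when the $\R_i$-class $D$ of $wx$ has $w_D=w$. Two such points are $\cS_{i,w}$-equivalent exactly when they give the same $D$. So the $\cS_{i,w}$-classes in $C$ are the disjoint nonempty sets $C\cap w^{-1}D=p(D^\circ)$, where $D$ ranges over the $\R_i$-classes in $Y$ with $w_D=w$.
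\end{proof}

\begin{lemma}\label{descent}
For every $y\in Y\smallsetminus C$ there is a block $D$ with $y\in D\smallsetminus D^\circ$ such that, for $z=q_D(y)$, we have $p(z)=p(y)$ and $w_z$ is shorter than $w_y$.
\end{lemma}

\begin{proof}
Write $w_y=au$ with $a\in G_i$, and let $D$ be the $\R_i$-class of $y$. The point $a^{-1}y$ lies in $D\cap uC$, so $w_D\leq u$. In particular $w_D\neq w_y$, and $y\notin D^\circ$. Let $b$ be the letter that defines $z=q_D(y)=b^{-1}y$. Since $y\in bw_DC$, we have $au\leq bw_D$, and \eqref{order} forces $u=w_D$ and $a\leq b$. The minimality of $b$ now gives $a=b$. Hence $w_z=u$ and $p(z)=u^{-1}a^{-1}y=p(y)$.
\end{proof}

\section{Decompositions of subrelations}\label{decomp}

We now prove the main theorem. We allow $\cS$ to have any Borel domain $A$, in order to cover restrictions as well; theorem~\ref{main} is the case $A=X$.

\subsection{The general case}

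\begin{theorem}\label{kurosh}
Let $\R=\fp_{i\in I}\R_i$ be a countable free product on $X$, and let $\cS$ be a subrelation with domain $A$. With the notation of \S\,\ref{words}, there is a treeable subrelation $\T$ of $\cS$, defined on $A$, such that
\[
\cS=\fp_{i\in I}\Big(\fp_{w\in W}\cS_{i,w}\Big)\star\T .
\]
Here $\cS_{i,w}=\big(w^{-1}\,\R_i|_{wA_{i,w}}\,w\big)\cap\cS$, and the empty word gives $A_{i,\varepsilon}=A$ and $\cS_{i,\varepsilon}=\R_i\cap\cS$.
\end{theorem}

\begin{proof}
The last sentence is the definition of $\cS_{i,w}$ together with \eqref{empty}. Fix $C$ and $Y$ as in \S\,\ref{retraction}. The incidence graph of $(\R_i)$ on $Y$ is a tree $\Gamma$, which we modify twice.

\smallskip
\emph{Sliding.} For each block $D$ and each $y\in D\smallsetminus D^\circ$, replace the edge $\{y,D\}$ by $\{y,q_D(y)\}$. The star centred at $D$ becomes another tree on the same vertices: the points of $D^\circ$ are still joined to $D$, and the other points are leaves attached to them. These stars partition the edges of $\Gamma$, so the result is a tree $\Gamma'$ (lem.~\ref{moves}, point~1).

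\smallskip
\emph{Collapsing.} By lemma~\ref{descent} and induction on the length of $w_y$, each $y\in Y$ is joined to $p(y)$ by a path of $\Gamma'$ that stays in one fibre of $p$. Each fibre $p^{-1}(x)$ therefore spans a subtree of $\Gamma'$; collapse it to $x$. The result is a tree (lem.~\ref{moves}, point~2). Its vertices are the points of $C$ and the blocks $D\subset Y$, and its edges are
\begin{itemize}
\item $\{p(y),D\}$, for $y\in D^\circ$;
\item $\{p(y),p(q_D(y))\}$, for $y\in D\smallsetminus D^\circ$ with $p(y)\neq p(q_D(y))$.
\end{itemize}
By lemma~\ref{blocks}, the edges of the first kind form the incidence graph of $(\cS_{i,w})$ on $C$. Let $\Phi$ be the graph on $A$ formed by the edges of the second kind, for all classes $C$, and let $\T$ be its connectedness relation. Lemma~\ref{criterion} shows that $\Phi$ is acyclic and gives the stated free product.

\smallskip
It remains to see that $\Phi$ and $\T$ are Borel. Let $x\in A$ vary and take $C$ to be its $\cS$-class. The condition $y\in wC$ reads $(x,w^{-1}y)\in\cS$, so it is Borel in $(x,y)$. Fix $i$ and take $D=G_iy$. The words $w_y$ and $w_D$, and the letter defining $q_D(y)$, are then least elements of fixed countable sets subject to Borel conditions. So $p(y)$ and $q_D(y)$ are Borel functions of $(x,y)$, with Borel domains. Now $\Phi$ is the symmetrization of the set of pairs $(x,x')$, with $x\neq x'$, such that for some $i\in I$ and $w\in W$ the point $y=wx$ and the block $D=G_iy$ satisfy
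\[
y\notin D^\circ,\qquad p(y)=x,\qquad p(q_D(y))=x' .
\]
This is a countable union of Borel sets. Finally, $\T$ is Borel because the vertices of any $\Phi$-path starting at $x$ can be written $w_1x,\dots,w_nx$, and there are only countably many finite sequences of words.
\end{proof}

\subsection{Restrictions}

For a restriction of $\R$, the construction also shows that each class of a factor is used at most once. We write $\R\cdot A$ for the $\R$-saturation of $A$.

\begin{theorem}[Alvarez, \cite{Alv}]\label{restriction}
Let $\R=\fp_{i\in I}\R_i$ be a countable free product of subrelations whose domains $X_i$ cover $X$, and let $A\subset X$ be Borel. There are countable sets $K(i)$, maps $\phi_k:A_k\to B_k$ in $[[\R]]$ with $A_k\subset A$ and $B_k\subset X_i$ for $k\in K(i)$, and a treeable subrelation $\T$ such that
\[
\R|_A=\fp_{i\in I}\Big(\fp_{k\in K(i)}\phi_k^{-1}\,\R_i|_{B_k}\,\phi_k\Big)\star\T .
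\]
For each $i$, the $\R_i$-saturations of the sets $B_k$, $k\in K(i)$, partition $X_i\cap(\R\cdot A)$. If $A\cap X_i$ is nonempty, then $\phi_k$ is the identity of $A\cap X_i$ for some $k\in K(i)$.
\end{theorem}

\begin{proof}
Extend each $\R_i$ to $X$ by singleton classes, which changes no reduced chain, and apply theorem~\ref{kurosh} to $\cS=\R|_A$. The intersection with $\cS$ in the formula for $\cS_{i,w}$ is now redundant. An $\R$-class meeting $A$ contains a single $\cS$-class, so an $\R_i$-class $D$ inside it meets $wA_{i,w}$ exactly when $w=w_D$. For fixed $i$, the $\R_i$-saturations of the sets $wA_{i,w}$ are thus disjoint and cover $\R\cdot A$.

Now replace $A_{i,w}$ by $A_{i,w}\cap w^{-1}X_i$, and discard the empty sets. This removes only singleton classes from $\cS_{i,w}$, and $\T$ is defined on all of $A$, so the free product is unchanged. The empty word gives the last assertion.
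\end{proof}

\rem When $A$ meets every $\R$-class, as in \cite[th.~3.1]{AG}, we obtain a partition of the whole of $X_i$. In general the saturations cannot cover more than $X_i\cap(\R\cdot A)$, since each $B_k$ lies in $\R\cdot A$.

\end{document}
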